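\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\title[Ellipticity of varieties over cubics]{Algebraic Gromov's ellipticity of varieties over cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\kk}{{\mathbb K}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cI}{{\mathcal I}}
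\newcommand{\sm}{{\rm sm}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\CH}{CH}
\renewcommand{\subset}{\subseteq}
\renewcommand{\phi}{\varphi}

\begin{document}
\begin{abstract}
Let $X$ be a normal cubic hypersurface of dimension at least $2$ over any field of characteristic zero, and assume that $X$ is not a cone over a plane curve. We show that a smooth variety is algebraically elliptic in Gromov's sense if it has a morphism to the smooth locus of $X$ which is proper in codimension one and has retract rational generic fiber. We also construct dominating sprays in arbitrary families of such cubics. An open subset of a very general cubic threefold turns out to be elliptic if and only if its complement has codimension at least $2$.
\end{abstract}
\maketitle

{\footnotesize \tableofcontents}

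\section{Introduction}
Sprays were introduced by Gromov \cite{Gr} as a tool for proving the Oka principle, for maps to a manifold as well as for sections of a submersion. We consider only the algebraic version of this notion.

Throughout, $\kk$ is a field of characteristic zero, not necessarily algebraically closed. Varieties are integral and separated. An open subset is \emph{big} if its complement has codimension at least $2$. The smooth locus of a variety, or of a morphism, is marked by the subscript `sm'.

A \emph{spray} on a smooth variety $Y$ consists of a vector bundle $p\colon E\to Y$ and a morphism $s\colon E\to Y$ which agrees with $p$ on the zero section. The variety $Y$ is \emph{elliptic} if it carries a spray with $ds(T_0E_y)=T_yY$ for all $y\in Y$. More generally, a smooth morphism $f\colon Y\to B$ is an \emph{elliptic submersion} if there is such a triple $(E,p,s)$ with $f\circ s=f\circ p$ and $ds(T_0E_y)=\ker df_y$ for all $y$. A variety over a field $K$ is \emph{retract rational} if the identity map of some dense open subset factors through an open subset of some $\A^N_K$. For instance, stably rational varieties are retract rational.

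Gromov \cite[3.5B$''$]{Gr} raised the question whether, over $\CC$, all smooth projective unirational varieties are elliptic. Let us recall what is known for $\kk=\bar\kk$. Complete uniformly rational varieties are elliptic by \cite{AKZ}. Banecki \cite{Ban} extended this to smooth projective retract rational varieties, and Kaliman \cite{Kal} to smooth complete ones. Kaliman and Zaidenberg \cite[Theorem 1.1]{KZ} proved that smooth cubic hypersurfaces of dimension at least $2$ are elliptic. Dvorsky, Kaliman and Zaidenberg \cite[Theorems 1.1 and 1.4]{DKZ} proved the same for smooth quartic double spaces, and for big open subsets of the varieties in both families. For further irrational examples see \cite{DKZ2} and \cite{GM}, and for results on blowups see \cite{LT} and \cite{KKT}.

Call a cubic hypersurface $X\subset\PP^{n+1}$, $n\ge2$, \emph{admissible} if over the algebraic closure it is normal and is not a cone over a plane curve. Smooth cubics are admissible. The main result of this paper reads as follows.

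\begin{theorem}\label{mthm}
Let $X$ be an admissible cubic hypersurface over $\kk$, let $Y$ be a smooth variety, and let $\pi\colon Y\to X_\sm$ be a dominant morphism. Assume that $\pi$ is proper over a big open subset of $X_\sm$ and that its generic fiber is retract rational over $\kk(X)$. Then $Y$ is elliptic.
\end{theorem}

The sprays on the cubics themselves exist in families.

\begin{theorem}\label{thm:fam}
Let $\cX\subset\PP^{n+1}\times B$ be a flat family of admissible cubics over a variety $B$. Then $\cX_\sm\to B$ is an elliptic submersion.
\end{theorem}

The condition on the codimension in Theorem \ref{mthm} is sharp.

\begin{theorem}\label{thm:sharp}
Let $X$ be a very general complex cubic threefold and $U\subset X$ a nonempty open subset. Let $Y\to U$ be a proper morphism from a smooth variety with retract rational generic fiber; for example, $Y=U$. Then $Y$ is elliptic if and only if $U$ is big.
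\end{theorem}

\begin{remarks} $\,$\\
1. For $X$ smooth, $\kk=\bar\kk$ and $\pi$ an open embedding, Theorem \ref{mthm} gives the results on cubics of \cite{KZ} and \cite{DKZ}. In general $X$ need not have a $\kk$-point, $\pi$ need not be flat, and nothing is required of $\pi$ over a closed subset of codimension $2$. The theorem applies, for instance, to smooth total spaces of quadric bundles with a rational section and of quintic del Pezzo fibrations over $X_\sm$, whatever their degenerate fibers.

2. Among normal cubics, admissibility is necessary: the smooth locus of a cone over a smooth plane cubic maps onto a curve of genus one.

3. The complement of a smooth hyperplane section in a smooth complex cubic threefold is holomorphically elliptic, see \cite[Corollary 5.11]{ADGWX}. By Theorem \ref{thm:sharp}, for a very general cubic it is not algebraically elliptic.
\end{remarks}

We deduce Theorem \ref{mthm} from a general result on rational retracts, Theorem \ref{thm:retract}, which also contains the ellipticity theorems of Banecki and Kaliman. One would like to dispense with the morphism $\pi$ altogether.

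\begin{question}[{cf. \cite[Question 1.3]{KZ}}]\label{que}
Is every smooth projective variety stably birational to a smooth cubic of dimension at least $2$ elliptic?
\end{question}

We do not settle this question. In Proposition \ref{prop:A1} we show that a positive answer would imply that every $\A^1$-connected smooth cubic is retract rational; see \cite[Remark 2.3.11]{AM} for the general form of the latter problem. We do obtain a positive answer for all sufficiently high models.

\begin{corollary}\label{cor:main}
Let $\kk=\bar\kk$ and let $X$ be a smooth cubic of dimension at least $2$.
\begin{itemize}
\item[(a)] A smooth variety $Y$ is elliptic if it has a birational morphism $Y\to X$, proper or not, whose image contains a big open subset.
\item[(b)] Every variety stably birational to $X$ has a smooth projective model $Y_1$ such that all smooth complete varieties with a birational morphism to $Y_1$ are elliptic.
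\item[(c)] If $Y$ in Theorem \ref{mthm} is projective, then the punctured affine cone over $Y$ defined by any ample line bundle is elliptic.
\end{itemize}
\end{corollary}

\section{Complete sprays}
Let $M$ be a smooth variety. A \emph{complete spray} on a nonempty open subset $U\subset M$ is a morphism
\[s\colon U\times\PP^1\to M\quad\text{with}\quad s(x,0)=x.\]
Such morphisms are used in \cite[Lemma 4.1]{DKZ}. The \emph{velocity} of $s$ at $x$ is the vector $\partial_ts(x,0)\in T_xM$. The \emph{generic orbit} of $s$ is its restriction over the generic point of $U$.

Let $Z\subset M$ be a closed subset of codimension at least $2$, possibly empty. We say that $(M,Z)$ \emph{has enough complete sprays} if, for every closed point $x\in M$, the space $T_xM$ is spanned by velocities of complete sprays defined near $x$ whose generic orbits miss $Z$. The points $x\in Z$ are included here.

The next two statements are Gromov's extension lemma \cite[3.5B]{Gr} and the composition argument of \cite{KZ1}. We recall the proofs, since our ground field is arbitrary.

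\begin{lemma}\label{lem:ext}
Let $s$ be a complete spray on an affine open subset $U\subset M$. There is a line bundle $L$ on $M$ with $L|_U=U\times\A^1$ such that $s|_{U\times\A^1}$ extends to a spray $L\to M$.
\end{lemma}
\begin{proof}
The complement $D=M\setminus U$ is a divisor. Cover $M$ by finitely many affine open subsets $M'$ on which $D$ has an equation $\beta=0$, and let $z$ run over a finite set of generators of $\cO(M')$. The rational function $s^*z-z$ is regular and zero along $(M'\setminus D)\times\{0\}$. By the Nullstellensatz applied to its ideal of denominators,
\[s^*z-z=\frac{tH}{\beta^m+tG}\quad\text{with}\quad G,H\in\cO(M')[t].\]
Substitute $t=\beta^et'$ with $e>m$. The right hand side becomes regular and zero along $\beta=0$. So $L=\cO_M(-eD)$ works for large $e$.
\end{proof}

Thus $s$ extends to the open subset $E=L\cup(U\times\PP^1)$ of the $\PP^1$-bundle completing $L$. The projection $E\to M$ is smooth, with fibers $\A^1$ or $\PP^1$. We call $s\colon E\to M$ an \emph{extension} of the complete spray.

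\begin{corollary}\label{cor:crit}
Let $f\colon M\to B$ be a smooth morphism of smooth varieties. Assume that at each closed point $\ker df$ is spanned by velocities of complete sprays preserving the fibers of $f$. Then $f$ is an elliptic submersion.
\end{corollary}
\begin{proof}
Finitely many sprays suffice. Extend them to sprays $s_j\colon L_j\to M$; these still preserve the fibers. Let $(E',p',s')$ be any spray on $M$. By homotopy invariance of the Picard group, there is an isomorphism $p'^*L_j\cong s'^*L_j$ which is the identity over the zero section. We get a spray $E'\oplus L_j\cong s'^*L_j\to L_j\to M$. Its fiber differential along the zero section is the sum of those of $s'$ and $s_j$. Now use induction on $j$.
\end{proof}

\begin{notation}\label{not:S}
From now on and until the end of Section \ref{sec:retr}, $S=\Spec R$, where $R$ is the local ring of a closed point on a smooth variety. We write $\kappa$ for its residue field, and mark closed fibers of $S$-schemes by the subscript $0$. Let $P=\PP^1_S$. A \emph{finite subscheme} of $P$ is a closed subscheme finite over $S$. Note that every nonempty closed subset of $P$ meets $P_0$.
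\end{notation}

\begin{lemma}\label{lem:interp}
Let $E\supseteq L$ be an extension of a complete spray on $U\subset M$, and let $\gamma\colon P\to M$ be a morphism such that $\gamma(P_0)$ meets $U$. Then every section of $\gamma^*L$ over a finite subscheme $T$ extends to a section of $\gamma^*E$ over $P$.
\end{lemma}
\begin{proof}
Choose a constant section $D$ of $P\to S$ whose closed point lies in $\gamma^{-1}(U)\setminus T$. Then $D\subset\gamma^{-1}(U)\setminus T$. By Serre vanishing, for large $N$ the bundle $\gamma^*L(ND)$ has a section which is the given one on $T$ and is a generator along $D$. It defines a section of the completed $\PP^1$-bundle that takes the value $\infty$ only over $D$.
\end{proof}

\begin{proposition}\label{prop:move}
Assume that $(M,Z)$ has enough complete sprays. Let $r\colon M\dashrightarrow Y$ be a rational map to a variety whose closed graph is proper over $M\setminus Z$. Then there is a dense open subset $M^\circ\subset M$ with the following property. Given a finite subscheme $T$ and a morphism $\gamma\colon P\to M$ such that $\gamma(P_0)$ meets $M^\circ$, there is a morphism $\gamma'\colon P\to M$ such that $\gamma'|_T=\gamma|_T$, the image of $\gamma'$ meets $\dom r$, and $r\circ\gamma'$ is regular at all points of $P_0\setminus T$.
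\end{proposition}
\begin{proof}
Choose complete sprays on affine open subsets $U_1,\ldots,U_h$ whose generic orbits miss $Z$ and whose velocities span every tangent space of $M$. Let $s_j\colon E_j\to M$ be their extensions. Put $G_0=M$, $g_0=\id$, and define inductively
\[G_j=g_{j-1}^*E_j,\qquad g_j\colon G_j\to E_j\stackrel{s_j}{\longrightarrow}M.\]
Each projection $G_j\to G_{j-1}$ is smooth with geometrically irreducible fibers. It has a zero section, on which $g_j=g_{j-1}$. In particular, $g_j$ is surjective. We view $G_j$ as an $M$-scheme via these projections.

We claim that $g_j^{-1}(Z)$ contains no prime divisor $\Theta$. For $j=0$ this is clear. For $j>0$ such a $\Theta$ cannot dominate $G_{j-1}$, since the generic orbit of $s_j$ misses $Z$. So $\Theta$ is the full preimage of a divisor in $G_{j-1}$. Restricting to the zero section, we see that $g_{j-1}$ maps this divisor to $Z$. The claim follows by induction.

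By the valuative criterion, the indeterminacy set $I$ of $r\circ g_h$ now has codimension at least $2$. It contains no fiber of $G_h\to M$, since $g_h$ is dominant on each fiber. Let $M^\circ$ be a dense open subset of $\dom r\cap\bigcap_j U_j$ over which $I$ has codimension at least $2$ in every fiber. Given $\gamma$ as in the statement, let $\Gamma_j=P_0\times_MG_j$. This is a $\kappa$-variety of dimension $j+1$, and the preimage of $I$ in $\Gamma_h$ has codimension at least $2$.

We prove the following assertion by induction on $j$.
\begin{itemize}
\item[$(*_j)$] Let $A\subset\Gamma_j$ be closed of codimension at least $2$ and let $O\subset\Gamma_j$ be dense and open. Then $\gamma$ has a lift $\sigma_j\colon P\to G_j$ which is zero over $T$ and such that the induced section of $\Gamma_j$ meets $O$ and avoids $A$ over $P_0\setminus T$.
\end{itemize}
For $j=0$ the set $A$ is empty. For $j>0$ let $A'\subset\Gamma_{j-1}$ be the set of points whose whole fiber lies in $A$. It is closed of codimension at least $2$. Choose a dense open subset $O'\subset\Gamma_{j-1}$ which lies in the image of $O$, is disjoint from the image of $A$, and is mapped to $U_j$ by $g_{j-1}$. Take $\sigma_{j-1}$ for the pair $(A',O')$. It maps all but finitely many points of $P_0$ to $O'$. Over each exceptional point $t\notin T$ choose a $\kappa(t)$-point of the corresponding fiber of $L_j$ that is not in $A$. Over one further closed point $t\notin T$ choose a point that is in $O$. By Lemma \ref{lem:interp} applied to $g_{j-1}\circ\sigma_{j-1}$, these values and the value zero over $T$ extend to a lift $\sigma_j$. This proves $(*_j)$.

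Finally, apply $(*_h)$ to the preimages of $I$ and of $g_h^{-1}(\dom r)$, and put $\gamma'=g_h\circ\sigma_h$.
\end{proof}

\section{Sprays on cubic hypersurfaces}
As in \cite{KZ}, we obtain sprays by applying the third point involution to rational curves. The new point is that the curves must be defined over a local ring, with no constant points or lines at hand.

\begin{notation}
Let $X=\{F=0\}$ be an admissible cubic, for the moment over an algebraically closed field. We write $F(p,q,u)$ for the symmetric trilinear form with $F(p,p,p)=F(p)$, and $\T_pX$ for the projective tangent space. The third point of $X$ on the line through $p,q\in X$ is
\[\tau_p(q)=\tau(p,q)=F(p,q,q)\,p-F(p,p,q)\,q.\]
For $x,a\in X$ put $\alpha=F(x,a,a)$, $\beta=F(x,x,a)$ and $b=\tau(x,a)$. A direct computation, valid over any $\QQ$-algebra, gives
\begin{equation}\label{eq:inv}
F(b,b,a)=-\alpha^2\beta,\qquad \tau(b,a)=\alpha^3x.
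\end{equation}
For $p\in X_\sm$ let $\Sigma_p=X\cap\T_pX$, and let $\cC_p\subset\Sigma_p$ be the union of $p$ and the lines on $X$ through $p$. The map $\tau_p$ is regular on $X\setminus\cC_p$. It is a biregular involution of $X\setminus\Sigma_p$ and it contracts $\Sigma_p\setminus\cC_p$ to $p$. In particular, it sends smooth points to smooth points.

Let $X^\circ$ be the open set of points $c\in X_\sm$ with $\dim\cC_c\le n-2$. In coordinates on $\T_cX$ centered at $c$, the equation of $\Sigma_c$ is $x_0Q(v)+F(v)=0$, where $Q(v)=3F(c,v,v)$. The condition $c\in X^\circ$ means that $\{Q=F=0\}$ has codimension $2$ in $\PP T_cX\cong\PP^{n-1}$. In this case $\Sigma_c$ is reduced and irreducible, and it has the birational parametrization
\[\Phi_c\colon\PP T_cX\dashrightarrow\Sigma_c,\qquad v\mapsto F(v)\,c-Q(v)\,v.\]
This map is an open embedding on $\{Q\neq0\}$ and contracts $\{Q=0,\ F\ne0\}$ to $c$. Put
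\[\cI=\{(c,v)\,|\,c\in X^\circ,\ v\in\PP T_cX,\ Q(v)\neq0\}.\]
\end{notation}

\begin{lemma}\label{lem:Xcirc}
The set $X^\circ$ is nonempty. For $c\in X^\circ$, the union of the $\Sigma_a$ with $a\in\Sigma_c\cap X^\circ$ is dense in $X$.
\end{lemma}
\begin{proof}
The triple points of $X$ form its vertex, which has dimension at most $n-3$, and $\dim\Sing X\le n-2$. So the section of $X$ by a general $\PP^3$ is a normal cubic surface without triple points. Such a surface contains only finitely many lines, see \cite{BW}. Hence, for a general $c\in X$, a general $\PP^3$ through $c$ meets $\cC_c$ only in $c$. Thus $c\in X^\circ$.

The closure of the union in question is irreducible and contains $\Sigma_c$. A general $a\in\Sigma_c$ is smooth on $\Sigma_c$ and singular on $\Sigma_a$. So $\Sigma_a\ne\Sigma_c$, and the closure is $X$.
\end{proof}

\begin{lemma}\label{lem:general}
Let $x\in X_\sm$, and let $Z\subset X$ be a closed subset of codimension at least $2$ with $x\notin Z$. For a general $(c,v_0)\in\cI$ put $a=\Phi_c(v_0)$ and $b=\tau(x,a)$. Then the following hold.
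\begin{itemize}
\item[(a)] We have $\alpha\beta\ne0$ in \eqref{eq:inv}, and $b\in X_\sm$.
\item[(b)] For all $v$ in a big open subset of $\PP T_cX$ containing $v_0$, the vector $\tau(b,\Phi_c(v))$ is nonzero and defines a point of $X_\sm\setminus Z$.
\item[(c)] The image of the differential of $\tau_b\circ\Phi_c$ at $v_0$ is a hyperplane in $T_xX$, and this hyperplane varies with $(c,v_0)$.
\end{itemize}
\end{lemma}
\begin{proof}
The variety $\cI$ has dimension $2n-1$. The map $\cI\to X$, $(c,v)\mapsto\Phi_c(v)$, is dominant because $c\in\Sigma_c$. So $a$ and $b=\tau_x(a)$ are general points of $X$. This gives (a), and we may assume that $a,b\in X^\circ\setminus Z$.

Fix such an $a$, and hence $b$. Each component of the fiber of $\cI$ over $a$ projects injectively onto a set $\Pi\subset X^\circ$ of dimension $n-1$. We claim that
\begin{itemize}
\item[$(**)$] no linear space $\Lambda\ni a$ of dimension $n-1$ lies in $\T_cX$ for all $c\in\Pi$.
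\end{itemize}
Suppose that such a $\Lambda$ exists. Since $a\in X^\circ$, we have $\Lambda\not\subset X$. So a general $c\in\Pi$ lies outside $\Lambda$, and it is a critical point of the projection $X_\sm\setminus\Lambda\to\PP^1$ with center $\Lambda$. This projection is therefore constant on $\Pi$. Thus a single hyperplane is tangent to $X$ along the divisor $\Pi$, and $\Sigma_c$ is not reduced. This contradiction proves $(**)$.

The closed subset $W=\Sing X\cup\cC_b\cup\tau_b^{-1}(Z)$ has dimension at most $n-2$, and $a\notin W$ by \eqref{eq:inv}. Together with $a$, a component of $W$ of dimension $n-2$ spans a linear space of dimension at least $n-1$. By $(**)$, for a general $c\in\Pi$ we have $\dim(W\cap\T_cX)\le n-3$, and also $c\notin W$. Then $\{Q=F=0\}\cup\Phi_c^{-1}(W)$ is a closed subset of codimension at least $2$ not containing $v_0$. This proves (b).

The map $\tau_b$ is a local isomorphism at $a$, and the image in (c) is $d\tau_b(T_a\Sigma_c)$. By $(**)$, the space $\T_a\Sigma_c\subset\T_cX$ varies with $c\in\Pi$.
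\end{proof}

\begin{proposition}\label{prop:cubic}
Let $S=\Spec R$ be as in Notation \ref{not:S} and let $K$ be the fraction field of $R$. Let $X\subset\PP^{n+1}_S$ be a cubic with admissible fibers, let $x\in X_\sm(R)$, and let $Z\subset X_K$ be a closed subset of codimension at least $2$ not containing $x_K$. Then $T_xX_0$ is spanned by the velocities at $t=0$ of $S$-morphisms $\gamma\colon\PP^1_S\to X_\sm$ such that $\gamma(0)=x$ and $\gamma(\PP^1_K)\cap Z=\emptyset$.
\end{proposition}
\begin{proof}
First we produce many $R$-points, following Koll\'ar's construction in \cite{Kol}. Take a line over $R$ through $x$ with general reduction. Its residual intersection with $X$ is an \'etale double cover $S'\to S$, whose geometric closed points lie in $X_0^\circ$. Apply the construction $(c,v)\mapsto\Phi_c(v)$ twice, starting with the point $S'\to X$. Here tangent vectors at $c$ can be parametrized by
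\begin{equation}\label{eq:tang}
v=F(c,c,w)\,w'-F(c,c,w')\,w,\qquad w,w'\in\A^{n+2}.
\end{equation}
By Lemma \ref{lem:Xcirc} we get a rational map from an affine space over $S'$ to $X_{S'}$ which is defined and dominant on the geometric closed fibers. Take its Weil restriction to $S$. Since $\tau$ is symmetric, it descends to a rational map from the Weil restriction of $X_{S'}$ to $X$. Composing, we get an $S$-morphism $O\to X_\sm$ that is dominant on the closed fiber, where $O$ is open in an affine space over $S$. By generic smoothness it is smooth at some point of $O_0$. Hence it is also dominant on the generic fiber.

Evaluate this morphism, and then \eqref{eq:tang}, at general parameters with coordinates in $\QQ$. We obtain a pair $(c,v_0)$ over $R$ which satisfies Lemma \ref{lem:general} both on the geometric generic fiber, for $Z$, and on the geometric closed fiber, for the empty set. Put $a=\Phi_c(v_0)$ and $b=\tau(x,a)$; these are $R$-points of $X$. Identify $\PP T_cX$ with $\PP^{n-1}_S$. For a general $w\in\QQ^n$, the line $v_0+tw$, $t\in\PP^1$, lies in the big open subset of Lemma \ref{lem:general}(b) on both fibers. Therefore
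\[\gamma(t)=\tau\bigl(b,\Phi_c(v_0+tw)\bigr)\]
is regular with values in $X_\sm$ along $P_0$, and hence on all of $P$. Its generic fiber misses $Z$, and $\gamma(0)=x$ by \eqref{eq:inv}.

As $w$ varies, the velocities span the hyperplane of Lemma \ref{lem:general}(c). The reductions of our pairs $(c,v_0)$ are dense in $\cI$, so two of them give different hyperplanes.
\end{proof}

\begin{corollary}\label{cor:enough}
Let $X$ be an admissible cubic over $\kk$ and let $Z\subset X_\sm$ be closed of codimension at least $2$. Then $(X_\sm\times\PP^N,Z\times\PP^N)$ has enough complete sprays for every $N\ge0$.
\end{corollary}
\begin{proof}
For $N=0$ apply Proposition \ref{prop:cubic} to $R=\cO_{X,x}$ and the tautological section, and spread out to a neighborhood of $x$. On the factor $\PP^N$ use the translations of the standard affine charts, which extend to complete sprays.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fam}]
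Admissible cubics form an open subset of $|\cO_{\PP^{n+1}}(3)|$. Elliptic submersions are stable under base change, so we may assume that $B$ is this open subset. Then $\cX_\sm$ is a smooth variety. Apply Proposition \ref{prop:cubic} with $R=\cO_{\cX,x}$ to the cubic $\cX\times_BS$, its tautological section, and $Z=\emptyset$. Spread out and use Corollary \ref{cor:crit}.
\end{proof}

\section{Ellipticity of rational retracts}\label{sec:retr}
\begin{theorem}\label{thm:retract}
Assume that $(M,Z)$ has enough complete sprays. Let $Y$ be a smooth variety and $r\colon M\dashrightarrow Y$ a rational map whose closed graph is proper over $M\setminus Z$. Let $V\subset Y$ be open, and let $i\colon V\to M$ be a morphism such that $i(V)$ meets $\dom r$ and $r\circ i=\id$ as rational maps. Then for every closed point $y\in V$ the space $T_yY$ is spanned by velocities of complete sprays with values in $Y$.
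\end{theorem}

The difficulty is that $r$ may be undefined at $i(y)$. Banecki \cite[Lemma 2.4]{Ban} observed that $r\circ\gamma$ is nevertheless regular if $\gamma$ agrees, to high order along the polar divisor, with a map that factors through $i$ \'etale locally. He uses this for germs. On a complete curve the polar divisor passes through further points, which must be controlled as well. The next lemma does so. It is a relative of Gabber's presentation lemma \cite{CHK} and of \cite[Proposition 2.2]{Ban}.

\begin{lemma}\label{lem:pres}
Let $W$ be an affine smooth $S$-scheme of relative dimension $d+1\ge2$ with a section $e$, and let $w_0$ be the closed point of $e(S)$. Let $\Delta\subset W$ be the subscheme defined by $J^2$, where $J$ is an ideal vanishing on $e(S)$. Let $\xi\colon W\to\A^d_S$ be an $S$-morphism with $\xi\circ e=0$ such that
\begin{itemize}
\item $\xi|_\Delta$ is quasi-finite, and $\xi$ is smooth at $w_0$;
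\item over an open subset $\Omega\subset\A^d_S$ meeting the closed fiber, $\xi|_\Delta$ is finite and $\xi$ is smooth along $\Delta$.
\end{itemize}
Then for a general $v\in T_{w_0}W_0$ there are an $S$-scheme $C$ with a section $o$ and $S$-morphisms $\nu\colon C\to\A^1_S$ and $\lambda\colon C\to W$ such that
\begin{itemize}
\item[(a)] $\nu$ is \'etale, $\nu\circ o=0$, $\lambda\circ o=e$, and $d\lambda(\partial_t)=v$ at the closed point of $o(S)$;
\item[(b)] $\nu$ maps $\lambda^{-1}(\Delta)$ isomorphically onto a finite subscheme $T\subset\A^1_S$.
\end{itemize}
\end{lemma}
\begin{proof}
By Zariski's main theorem, $\Delta$ is a dense open subscheme of a scheme $\bar\Delta$ finite over $\A^d_S$. Over $\Omega$ this subscheme is also closed, so there $\Delta=\bar\Delta$. Choose a $\kappa$-point $c\ne0$ of $\Omega_0$. The fiber of $\bar\Delta$ over $c$ is a finite subscheme of a smooth curve. Since $\kappa$ is infinite, some function embeds this fiber in $\A^1_\kappa$. On the fiber over $0$ choose a function which vanishes at $w_0$, embeds the component at $w_0$ in $\A^1_\kappa$, and equals $1$ on the other components.

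Lift these two functions to $z\in\cO(\bar\Delta)$. Subtracting $z\circ e$, which lies in the maximal ideal of $R$, we may assume that $z\circ e=0$. Extend $z|_\Delta$ to $W$. The pair $(\xi,z)$ defines a morphism $\Psi\colon W\to\A^{d+1}_S$ and a finite morphism $\bar\Psi\colon\bar\Delta\to\A^{d+1}_S$. Let $W^\circ$ be the \'etale locus of $\Psi$. It contains $w_0$ and the points of $\Delta$ over $c$, because $\Delta$ contains the first order neighborhood in $W$ of each of its closed points.

Let $G\subset\A^{d+1}_S$ be the complement of the union of $\bar\Psi(\bar\Delta\setminus(\Delta\cap W^\circ))$ and the support of the cokernel of $\cO\to\bar\Psi_*\cO_{\bar\Delta}$. This set is open. Over $G$ the morphism $\bar\Psi$ is a closed embedding, and $\bar\Psi^{-1}(G)\subset\Delta\cap W^\circ$. By Nakayama's lemma, $G_0$ contains the origin and the line $\{c\}\times\A^1$. So the complement of $G_0$ in $\A^{d+1}_\kappa$ is finite over a proper closed subset of $\A^d_\kappa$, and it has dimension at most $d-1$.

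The function $z$ on $\bar\Delta$ satisfies a monic equation
\[H(\xi,z)=z^p+h_1(\xi)z^{p-1}+\dots+h_p(\xi)=0,\qquad h_j\in R[\xi].\]
Fix $N\ge2$ larger than all the $\deg h_j$. For $u\in R^{d+1}$ consider the curve
\[\ell\colon\A^1_S\to\A^{d+1}_S,\qquad \ell(t)=tu+(0,\ldots,0,t^N).\]
The polynomial $H\circ\ell$ is monic, so its zero scheme is finite over $S$. Let $\bar u$ be the reduction of $u$. For a fixed $t\ne0$, the map $\bar u\mapsto\ell(t)$ is an automorphism of $\A^{d+1}$. So the pairs $(t,\bar u)$ with $\ell(t)\notin G_0$ form a set of dimension at most $d$. Hence, for a general $\bar u$, the open set $\ell^{-1}(G)$ contains the closed fiber. Then it contains the whole zero scheme of $H\circ\ell$.

It follows that the fiber product $T$ of $\ell$ and $\bar\Psi$ is a closed subscheme of this zero scheme, and that $T$ maps to $\Delta\cap W^\circ$. Let $C$ be the fiber product of $\ell$ and $\Psi|_{W^\circ}$, with projections $\nu$ and $\lambda$, and let $o=(0,e)$. Then (a) and (b) hold with $v=d\Psi^{-1}(\bar u)$.
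\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:retract}]
Let $m=\dim M$ and $l=\dim Y$; we may assume that $l\ge1$. Put $x=i(y)$ and $S=\Spec\cO_{Y,y}$. Choose complete sprays $s_1,\ldots,s_m$ on an affine neighborhood $U$ of $x$ whose velocities at $x$ are independent, and put
\[s(u,a)=s_m(\ldots s_2(s_1(u,a_1),a_2)\ldots,a_m).\]
There is an affine neighborhood $O\subset U\times\A^m$ of $(x,0)$ on which all the intermediate points and $s(u,a)$ lie in $U$, and on which $(u,a)\mapsto(u,s(u,a))$ is \'etale.

Shrinking $V$, we assume that $V$ is affine and $i(V)\subset U$. Let $z_1,\ldots,z_k$ generate $\cO(V)$. Since $r$ is regular at the generic point of $i(V)$, we can write
\[r^*z_j=A_j/A,\qquad A_j,A\in\cO(U),\qquad q:=i^*A\neq0,\qquad i^*A_j=qz_j.\]
Let $D=\{q=0\}\subset V$. A general linear projection $\theta\colon V\to\A^{l-1}$ is finite on $D$, and is smooth at $y$ and at the generic points of $D$; cf. \cite[\S7, Lemma 5.12]{Qui}.

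\emph{Step 1: the finite subscheme.} Let
\[B=\{(y',a)\in\A^m_S\,|\,(i(y'),a)\in O\},\qquad \beta(y',a)=s(i(y'),a).\]
The morphism $\beta\colon B\to U$ is dominant on the closed fiber $B_0$. Consider the affine schemes
\[N=\{(u,b,y'')\in O\times V\,|\,s(u,b)=i(y'')\},\qquad W=B\times_UN,\]
where the fiber product is taken via $\beta$ and $u$. Then $N$ is \'etale over $U\times V$, and $W$ is \'etale over $B\times V$. A point of $W$ is a tuple $(y',a,b,y'')$ with
\begin{equation}\label{eq:W}
s\bigl(s(i(y'),a),b\bigr)=i(y'').
\end{equation}
Let $\phi\colon W\to V$ be the projection to $y''$. Let $e(y')=(y',0,0,y')$, and let $I_e$ be the ideal of this section. Put
\[J=(\phi^*q)\,I_e,\qquad \xi=(a,\theta(y'')-\theta(y'))\colon W\to\A^{m+l-1}_S.\]

Let us check the hypotheses of Lemma \ref{lem:pres}. The morphism $\xi$ is smooth wherever $\theta$ is smooth at $y''$. The support of $\Delta$ is $\phi^{-1}(D)\cup e(S)$. The morphism $\xi\colon\phi^{-1}(D)\to B\times\A^{l-1}$ is the base change of the quasi-finite morphism
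\[N\times_VD\to U\times\A^{l-1},\qquad (u,b,y'')\mapsto(u,\theta(y'')),\]
along $\mu(y',a,\zeta)=(\beta(y',a),\zeta+\theta(y'))$. Over some dense open subset $\Omega'\subset U\times\A^{l-1}$ this quasi-finite morphism is finite, and $\theta$ is smooth at all the points $y''$ that occur. Since $\mu$ is dominant on the closed fiber, we may take for $\Omega$ the complement of the zero section in $\mu^{-1}(\Omega')$. This is the reason for applying $s$ twice in \eqref{eq:W}.

For a general $v\in T_{w_0}W_0$ we obtain $C$, $\nu$, $\lambda$, $o$ and $T$. Put $\psi=\phi\circ\lambda\colon C\to V$, and identify $T$ with $\lambda^{-1}(\Delta)$.

\emph{Step 2: a curve in $M$.} The coordinates of $a$ and $b$ give $2m$ functions on $T$. Let $M^\circ$ be as in Proposition \ref{prop:move}. Add to $T$ one more $\kappa$-point of $P_0$, and at this point prescribe $b=0$ and a value $a\in B_0(\kappa)$ with $\beta(a)\in M^\circ$. Start with the constant curve $P\to S\stackrel{i}{\to}M$ and apply Lemma \ref{lem:interp} successively to extensions of $s_1,\ldots,s_m,s_1,\ldots,s_m$, with these $2m$ functions as the prescribed sections. At each stage the current curve maps the enlarged finite subscheme to $U$, so the lemma applies.

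By \eqref{eq:W}, the resulting curve $P\to M$ agrees with $i\circ\psi$ on $T$. Its closed fiber meets $M^\circ$. Proposition \ref{prop:move} now gives a morphism $\gamma\colon P\to M$ such that
\[\gamma|_T=i\circ\psi|_T\]
and $r\circ\gamma$ is regular at all points of $P_0\setminus T$.

\emph{Step 3: regularity along $T$.} Let $p$ be a closed point of $T$. In the regular local ring $\cO_{C,p}$ put $f=\psi^*q$, and let $\mathfrak a$ be the ideal generated by $\lambda^*I_e$. The ideal of $T$ is $f^2\mathfrak a^2$. Thus $f\mathfrak a^2$ is a proper ideal, and $f\ne0$ since $T$ is finite over $S$. The morphisms $\gamma\circ\nu$ and $i\circ\psi$ agree modulo $f^2\mathfrak a^2$. Hence
\[(\gamma\circ\nu)^*A=f(1+\varepsilon),\qquad (\gamma\circ\nu)^*A_j=f(\psi^*z_j+\varepsilon_j),\qquad \varepsilon,\varepsilon_j\in f\mathfrak a^2,\]
and so
\begin{equation}\label{eq:reg}
(r\circ\gamma\circ\nu)^*z_j=\frac{\psi^*z_j+\varepsilon_j}{1+\varepsilon}\in\cO_{C,p}.
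\end{equation}
Since $\cO_{P,p}\to\cO_{C,p}$ is faithfully flat, $\gamma^*A$ divides $\gamma^*A_j$ in $\cO_{P,p}$. Therefore $r\circ\gamma$ is regular at $p$. Being regular along $P_0$, it is a morphism $P\to Y$.

At the closed point of $o(S)$ we have $\mathfrak a\subset(t)$. By \eqref{eq:reg}, the morphism $r\circ\gamma$ agrees there with $\psi$ modulo $t^2$. So its restriction to $t=0$ is the inclusion $S\to Y$, and it spreads out to a complete spray near $y$ with velocity $d\phi(v)$. As $d\phi\colon T_{w_0}W_0\to T_yY$ is onto and $v$ is general, these velocities span $T_yY$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm}]
Let $\pi$ be proper over $X_\sm\setminus Z$, where $Z$ is closed of codimension at least $2$. Let $V\subset Y$ be any nonempty affine open subset, with a closed embedding $\iota\colon V\to\A^N$. Put
\[M=X_\sm\times\PP^N,\qquad i=(\pi,\iota)\colon V\to M.\]
Over $K=\kk(X)$, the morphism $i$ embeds the generic fiber $V_K$ of $\pi|_V$ in $\A^N_K$. By assumption there are composable rational maps $j\colon V_K\dashrightarrow\A^k_K$ and $\rho\colon\A^k_K\dashrightarrow V_K$ with $\rho\circ j=\id$. Lift the coordinates of $j$ to the local ring of $\A^N_K$ at the generic point of $V_K$, and compose with $\rho$. This gives a rational map $r\colon M\dashrightarrow Y$ over $X_\sm$ with $r\circ i=\id$.

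The closed graph of $r$ lies in $M\times_{X_\sm}Y$, so it is proper over $M\setminus(Z\times\PP^N)$. By Corollary \ref{cor:enough} and Theorem \ref{thm:retract}, velocities of complete sprays span $T_yY$ at each closed point $y\in V$. Since $V$ is arbitrary, $Y$ is elliptic by Corollary \ref{cor:crit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(a) The morphism is an isomorphism over every point of codimension at most one. So Theorem \ref{mthm} applies.

(b) Suppose that $Y\times\PP^k$ is birational to $M=X\times\PP^N$. Restricting to $Y\times\{p\}$ for a general $p\in\PP^k$, we get composable rational maps $i\colon Y\dashrightarrow M$ and $r\colon M\dashrightarrow Y$ with $r\circ i=\id$. Take a smooth projective model $Y_1$ on which $i$ is regular, and apply Theorem \ref{thm:retract} with $Z=\emptyset$.

(c) By \cite[Lemma 4.1]{DKZ}, the complement of the zero section in a line bundle is elliptic if every tangent space of the base is spanned by velocities of complete sprays on whose orbits the bundle has negative degree. By the proof of Theorem \ref{mthm}, this holds for the dual of an ample line bundle on $Y$.
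\end{proof}

\section{Sharpness of the hypotheses}
In this section $\kk=\bar\kk$, the cubic $X$ is smooth, $K=\kk(X)$, and $\eta\in X(K)$ is the generic point. Recall that $X$ has a \emph{decomposition of the diagonal} if $[\eta]=[x_K]$ in $\CH_0(X_K)$ for some $x\in X(\kk)$. A very general complex cubic threefold has none. This is a theorem of Engel, de Gaay Fortman and Schreieder \cite{EGS}, based on a criterion of Voisin \cite{Voi}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $U$ is big, apply Theorem \ref{mthm}. Suppose that $X\setminus U$ contains a surface $D$ and that $Y$ is elliptic. The generic fiber of $Y\to U$ has a $K$-point $y$. A dominating spray at $y$, followed by the projection to $U$, gives a dominant morphism $\A^N_K\to U_K$ sending $0$ to $\eta$. Restrict it to a general line through $0$. We get a nonconstant morphism $f\colon\PP^1_K\to X_K$ with $f(0)=\eta$ and $f(\A^1_K)\subset U_K$. Since $D$ is ample, $f(\infty)\in D(K)$.

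The point $f(\infty)$ is a rational map $X\dashrightarrow D$. The closure of its image is unirational of dimension at most $2$. Hence it is rational, by the theorems of L\"uroth and Castelnuovo. The point $f(\infty)$ lifts to a smooth projective model $D'$ mapping onto this closure, and $\CH_0(D'_K)=\mathbb Z$. Therefore $[\eta]=[f(\infty)]=[x_K]$ for some $x\in X(\CC)$, a contradiction.
\end{proof}

We return to Question \ref{que}. If $X$ is $\A^1$-connected, then $\eta$ is joined to a point of $X(\kk)$ by a chain of $K$-morphisms $\PP^1_K\to X_K$, see \cite{AM}.

\begin{proposition}\label{prop:A1}
Let $X$ be an $\A^1$-connected smooth cubic of dimension $n\ge2$. Then all smooth projective varieties stably birational to $X$ are elliptic if and only if $X$ is retract rational.
\end{proposition}
\begin{proof}
The `if' part is Banecki's theorem \cite{Ban}. We prove the converse.

\emph{Step 1: a single curve.} Suppose that $c_1$ joins $p_0$ to $p_1$ and $c_2$ joins $p_1$ to $p_2$, as $t$ goes from $0$ to $1$. For a general $u\in X(\kk)$ and $p=\tau(p_1,u)$, the curve $\tau(\tau(c_1(t),p),\tau(c_2(t),u))$ joins $p_0$ to $p_2$, by \eqref{eq:inv}. So there is a morphism $c\colon\PP^1_K\to X_K$, of degree $d\ge1$, with $c(1:0)=x_0\in X(\kk)$ and $c(0:1)=\eta$. Represent it by a vector
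\[x=\sum_{j=0}^dx^{(j)}(z)\lambda^{d-j}\mu^j,\qquad z=(z_0,\ldots,z_{n+1}).\]
Here the $x^{(j)}$ are vectors of forms of a common degree $e$, the vector $x^{(0)}$ is a multiple of $x_0$, and $x^{(d)}$ is a multiple of $z$ not divisible by $F(z)$. Then $F(x)=F(z)\,\mu\,G$ for a polynomial $G$ of degree $3d-1$ in $(\lambda,\mu)$.

\emph{Step 2: a rational map on a smooth germ.} Since $c$ passes through $\eta$, it is free. Hence the linear map $\delta\mapsto F(x,x,\delta)$, from vectors of binary forms of degree $d$ to binary forms of degree $3d$, is onto at a general point $z$ of the affine cone $\hat X$. Let $q(z)$ be a maximal minor of this map that is not divisible by $F$, and put $g=q^2z_0^{e+1}$. Consider the equation
\begin{equation}\label{eq:newton}
F(x+\delta)-F(x)+g\lambda G=0
\end{equation}
as an identity in $(\lambda,\mu)$. Put $\delta=qz_0^{e+1}\varepsilon$, where $\varepsilon$ involves only the coordinates of the chosen minor. Multiply by the adjugate matrix and divide by $g$. The system takes the form $\varepsilon=\varepsilon_0(z)+z_0^{e+1}H(z,\varepsilon)$ with $\varepsilon_0$ and $H$ polynomial. So it has a solution on an \'etale neighborhood $(V,o)$ of $0\in\A^{n+2}$.

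Let $\psi$ be the value of $x+\delta$ at $(\lambda,\mu)=(F(z),g)$. Then $\psi(o)=0$, and $F(\psi)=0$ by \eqref{eq:newton}. On the divisor $V_1=\{F(z)=0\}\subset V$, which is \'etale over $\hat X$, the vector $\psi/g^d$ equals $x^{(d)}$ plus terms of order greater than $e$. Hence $[\psi]\colon V\dashrightarrow X$ is defined at the generic point of $V_1$. Moreover, it induces the identity on the exceptional divisor $X$ of the blowup of $V_1$ at $o$.

\emph{Step 3: a variety containing this germ.} Shrinking $V$, identify it with an open subset of an irreducible hypersurface $\{f=0\}\subset\A^{n+3}$. Multiplying $\psi$ by a unit, assume that it is polynomial. Then $F(\psi)=fh$. Replacing $\psi$ by $\psi+fw_0$ for a general constant vector $w_0$, we may assume that $f$ does not divide $h$. The hypersurface
\[f+3F(\psi,\psi,w)+3hF(\psi,w,w)+h^2F(w)=0\]
in $\A^{n+3}\times\A^{n+2}$ is smooth at $y=(o,0)$ and contains $V\times\{0\}$. Its equation multiplied by $h$ is $F(\psi+hw)=0$. So its component through $y$ is birational to $\A^{n+3}\times\hat X$. Let $Y$ be a smooth projective completion of a neighborhood of $y$. Then $Y$ is stably birational to $X$, and $[\psi+hw]\colon Y\dashrightarrow X$ extends $[\psi]$.

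By assumption $Y$ is elliptic, so there is a morphism $\A^N\to Y$ that is smooth at a point over $y$. After refining the \'etale neighborhood $V$, the map $V\to Y$ lifts to $\A^N$. Resolve the composite $\PP^N\dashrightarrow X$ by blowups with smooth centers over its indeterminacy set. We get a morphism $M\to X$. The induced rational map from the blowup of $V_1$ to $M$ is defined at the generic point of the exceptional divisor. By Step 2 it yields a rational section of $M\to X$. Every point of $M$ has a neighborhood isomorphic to an open subset of $\A^N$, see \cite[Proposition 2.6]{BB}. Hence $X$ is retract rational.
\end{proof}

\end{document}
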